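# Proof of resistance scaling at the Kosterlitz–Thouless transition of a dilute vortex gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous treatment of the linear resistance $R_L$ of the two-dimensional lattice Coulomb gas with Metropolis vortex dynamics. For small fugacity $\zeta$ we find the leading term of $R_L$, including its amplitude, uniformly across the Kosterlitz–Thouless transition and for sizes $L$ up to $\exp(\zeta^{-c})$. At the transition $L^2R_L$ is asymptotically an explicit constant, so the dynamical exponent $z=2$ is derived rather than assumed. For $L\to\infty$ we prove $z\le 1/T-2$ at every $T<1/4$, and that this is accurate to $\zeta^c$ once $1/T\ge4+\zeta^c$. Above the transition we bound the resistance by $\xi^{-2}$, up to logarithms, where $\xi$ is the screening length of Kosterlitz–Thouless theory.

---

The size dependence of the linear resistance is a standard tool for locating the Kosterlitz–Thouless (KT) transition [1] in simulations of superconducting films. Wallin and Weber [2] computed the resistance of the lattice Coulomb gas by Monte Carlo simulation. They took the dynamical exponent $z=2$ from the picture of freely diffusing vortices [3], and fitted their data at $T_c$ to $L^2R=A$ with an additive logarithmic correction. Minnhagen *et al.* [4] proposed $z=1/\epsilon T-2$ below $T_c$, where $\epsilon$ is the dielectric constant. Andersson and Lidmar [5] matched the renormalization group flow to a rate equation and obtained $R\propto L^{-z}y(L)^2$, where $y$ is the running fugacity. They left $z$ free, and fitted the values $2.22$ and $1.77$ for two dynamics of the XY model. Values above $5$ have been extracted from experiments [6]. Rigorous work has established the low temperature phase [7,8], the transition line at small fugacity [9], the formation of multipoles [10], and Gaussian limits in related height models [11]. These theorems concern equilibrium. We know of no published derivation of the critical resistance from the microscopic dynamics.

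Here we give such a derivation for the model of Ref. [2] at small fugacity. We first prove an inequality of Bardeen–Stephen type [12], valid at all temperatures, which bounds the resistance by the density of free vortices. We then estimate this density, and finally construct current distributions that give matching lower bounds.

We begin with the scaling that one expects [3–5]. Write $\beta=1/T$. A pair of size $r$ has weight $\zeta^2r^{-\beta}$, so a box of side $r$ contains a pair of comparable size with probability about $y(r)^2$, where
$$y(r)=\zeta r^{2-\beta/2}.$$
A pair of size $L$ diffuses around the system in a time $L^2$, which suggests $R\sim y(L)^2/L^2$. However, a large system also contains a great many smaller pairs. A proof must control their screening of the large pair, and also the charge that they can relay by exchanging partners.

The model lives on the $L\times L$ periodic lattice, with Euclidean torus distance $|x|$. A configuration has $n_x\in\{0,\pm1\}$ and $\sum n_x=0$. We identify it with its set of $|n|$ signed vortices. Its probability is
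$$\mathbb P(n)=Z^{-1}\zeta^{|n|}e^{-\beta\|n\|^2/2},\qquad \|\rho\|^2=(\rho,G\rho),\qquad G=2\pi(-\Delta)^{-1},\tag1$$
where $\zeta=e^{\mu/T}$ and $\mu$ is the chemical potential. We use the standard estimates $G(0)=\ln L+O(1)$ and $G(0)-G(x)=\ln|x|+O(1)$ for $x\neq0$, and
$$G(0)-G(x)=\ln L+\gamma_0+g(x/L)+o(1),\qquad\gamma_0=\gamma_E+\tfrac32\ln2,\tag2$$
uniformly for $|x|/L$ bounded below. Here $\gamma_E$ is Euler's constant, and $g$ solves $\Delta g=2\pi(\delta-1)$ on the unit torus with $g(X)-\ln|X|\to0$ at the origin.

Each oriented bond $(x,x')$ attempts the move $n\to n+\delta_{x'}-\delta_x$ at unit rate. Allowed moves are accepted by the Metropolis rule. Up to the unit of time, this is the dynamics of Refs. [2,13]. Let $Q(t)$ be the sum of the displacements $d=(x'-x)_1$ over accepted moves. The Nyquist formula in equilibrium reads
$$R_L=\lim_{t\to\infty}\frac{\langle Q(t)^2\rangle}{2TL^2t}.\tag3$$
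Regard the moves $m=\{n,n'\}$ as the edges of a network with conductances $c_m=\min(\mathbb P(n),\mathbb P(n'))$, and orient each edge once. Then
$$TL^2R_L=\min_f\sum_mc_m(d_m+\nabla_mf)^2\ \ge\ \frac{(\sum_mJ_md_m)^2}{\sum_mJ_m^2/c_m}\tag4$$
for every divergence-free flow $J$ on this network. The equality is the usual variational principle [14]: for the minimizing $f$, the process $Q(t)+f(n(t))$ is a martingale whose variance grows at twice the displayed sum. The inequality is Cauchy–Schwarz, since $\sum J_m\nabla_mf=0$.

To state the results, put $w=e^{-\beta g}$ and
$$\Sigma(\beta)=\inf_{v_0}\int w\,|e_1+\nabla v_0|^2\,d^2X,\qquad R_L^{\rm pair}=2\beta e^{-\beta\gamma_0}\,\Sigma(\beta)\,\zeta^2L^{2-\beta}.\tag5$$
The infimum is over smooth periodic $v_0$ equal to $-X_1$ near the origin. Thus $\Sigma$ is the conductance of the unit torus with local conductivity $w$. It is finite, and it is positive because $w$ is bounded below.

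Fix a compact interval $I\subset(0,\infty)$ with $4$ in its interior. Constants $C$ depend only on $I$. For small $\theta>0$ let $\Lambda(r)=r^\theta/\theta$, and call the gas *dilute up to* $\ell$ if
$$y(r)\le\Lambda(r)^{-P}\qquad(1\le r\le\ell).\tag6$$
Here $P$ is a sufficiently large constant, depending only on $I$.

**Theorem 1.** *For every $\kappa>0$ there are $\theta_0$ and $L_0$ with the following property. If $\beta\in I$, $\theta\le\theta_0$, $L\ge L_0$, and the gas is dilute up to $L$, then*
$$\big|\ln(R_L/R_L^{\rm pair})\big|\le\kappa+P\theta\ln L.\tag7$$

**Theorem 2.** *If $\beta\in I$, $\theta$ is small enough, and the gas is dilute up to some $1\le\ell\le L/4$, then $R_L\le C\ell^{-2}$.*

**Theorem 3.** *There is an absolute constant $\zeta_0>0$ such that, for every $\zeta\le\zeta_0$ and $\beta>4$, one has $R_L\ge L^{2-\beta}\exp[-K(\ln L)^{2/3}]$ for all large $L$, with $K=K(\beta,\zeta)$.*

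These theorems apply at, below and above the transition. Put $c=1/(3P)$ and $\theta=\zeta^{1/(2P)}$. Then (6) follows from $\zeta^{1/2}\max(1,\ell^{2-\beta/2+P\theta})\le1$.

Suppose first that $\zeta\to0$ and $L\to\infty$, with $|\beta-4|\le\zeta^c$ and $\ln L\le\zeta^{-c}$. Then (6) holds and $\theta\ln L\to0$. Since $\Sigma$ is continuous, as shown below,
$$L^2R_L=(1+o(1))\,A\,L^{4-\beta},\qquad A=\tfrac18e^{-4\gamma_E}\,\Sigma(4)\,\zeta^2.\tag8$$
KT theory puts the transition at $4<\beta_c=4+O(\zeta)$ [1,9]. For any $\beta=4+O(\zeta)$, Eq. (8) gives $L^2R_L/A\to1$. This is the scaling law of Ref. [2], with $A$ determined.

Next, fix a small $\zeta$ and $\beta\in I$ with $\beta\ge4+\zeta^c$. Now (6) holds for all $L$. By Theorems 1 and 3, every limit point $z$ of $-\ln R_L/\ln L$ satisfies
$$\beta-2-\zeta^c\le z\le\beta-2.\tag9$$
The right-hand inequality holds for all $\beta>4$. On the KT line it gives $z\le\beta_c-2=2+O(\zeta)$.

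Finally, fix $\beta<4$ and let $\xi=\zeta^{-2/(4-\beta)}$, which is the screening length of KT theory [15]. With $\theta=(\ln\xi)^{-2}$, the gas is dilute up to $\xi/(\ln\xi)^K$ for some $K=K(\beta)$. As $\zeta\to0$ and $L\to\infty$, we thus have $R_L/R_L^{\rm pair}\to1$ up to this size, and
$$R_L\le C\,\xi^{-2}(\ln\xi)^{2K}\qquad\text{for all }L\ge\xi.\tag{10}$$

The proofs start from a geometric definition of a free vortex. Fix a cutoff $1\le\ell\le L/4$ and a small $\theta$. For a set $M$ of at least two vortices, define three lengths
$$s_M=|M|\operatorname{diam}M,\qquad\varrho_M=s_M\Lambda(s_M)^2,\qquad r_M=s_M\Lambda(s_M)^4.$$
A subset $M$ of $S$ is *bound in* $S$ if it is neutral, $r_M\le\ell$, and $\operatorname{dist}(M,S\setminus M)>r_M$. The case $M=S$ is allowed. A *molecule* is a neutral set with $r_M\le\ell$ in which no proper subset is bound. Two molecules are *compatible* if their distance exceeds $\min(r_M,r_{M'})$.

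**Lemma 1.** *Every configuration is, in exactly one way, the union of pairwise compatible molecules $M$ and a set $F$ that has no bound subset and satisfies $\operatorname{dist}(M,F)>r_M$ for each $M$.*

We call $F$ the set of *free* vortices.

*Proof.* Repeatedly remove a bound subset that is minimal under inclusion. Each removed set is a molecule, since a subset bound in it would be bound in the remaining configuration. This gives existence.

For uniqueness, note that two intersecting subsets bound in the same set are nested. Otherwise each would have a larger diameter than the other. In any decomposition, the molecules are successively bound if they are removed in order of increasing $r_M$. Let $M$ be the first molecule of one decomposition. In a second decomposition it cannot lie inside the free set, so there is a first molecule $M'$ that meets it. Both are bound in what remains just before $M'$ is removed. They are therefore nested and, being molecules, equal. Remove $M$ and repeat. ∎

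We now construct a trial function for (4) in which the molecules carry no current. It rests on the familiar fact that optimal matchings with concave cost favor short links [16]. Every move, in one of its two directions, displaces an existing vortex by one step, either to an empty site or onto an opposite vortex. We always read it in such a direction.

**Lemma 2.** *Let $v$ be a function on the torus with Lipschitz constant $B\ge1$, with $|v|\le B\ell$, and with $v(x)=-x_1$ for $|x|\le\ell$. There is a function $f$ such that:*

*(i) $d_m+\nabla_mf=0$ if the displaced vortex belongs to a molecule;*

*(ii) $|d_m+\nabla_mf|\le CB\Lambda(\ell)$ always;*

*(iii) if $F=\delta_a-\delta_b$ and $a$ or $b$ is displaced, then $\nabla_mf$ is the change in $v(a-b)$.*

*Proof.* Put $\alpha=1-\theta$ and $h=1/(20B\Lambda(\ell))$. Then $h|v(x)-v(x')|\le(\theta/10)|x-x'|^\alpha$. Match the positive vortices with the negative ones. Give the link from a negative vortex at $b$ to a positive one at $a$ the cost $|a-b|^\alpha\pm hv(a-b)$. Let $E_\pm(n)$ be the least total cost, and set
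$$f=(E_+-E_-)/2h.\tag{11}$$

Suppose that a neutral subset $M$ is separated from the other vortices by more than $\theta^{-2}\operatorname{diam}M$. We claim that every optimal matching matches $M$ with itself. If not, neutrality gives two links $x$ and $x'$ that leave $M$ from vortices of opposite signs, say with $|x|\ge|x'|$. Exchanging partners replaces them by an internal link $x''$, with $|x''|\le\theta^2|x'|$, and the link $x+x'-x''$. By concavity,
$$|x+x'-x''|^\alpha-|x|^\alpha\le\alpha(1+\theta^2)|x'|^\alpha.$$
The terms containing $v$ change by at most $(\theta/5)|x'-x''|^\alpha\le(\theta/4)|x'|^\alpha$. The total change is therefore at most
$$\big[\alpha(1+\theta^2)-1+\theta^{2\alpha}+\theta/4\big]\,|x'|^\alpha<0,$$
which proves the claim. The argument also applies with $h=0$. It also applies to two opposite vortices on one site, which may thus be deleted.

Apply the claim to the molecules in order of increasing $r_M$. Inside a molecule, the sum of $v$ over the links is $-p_1(M)$ for any matching, where $p_1$ is the first component of the dipole moment. Hence
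$$f(n)=f(F)-\sum_Mp_1(M).$$
Since $r_M\ge2\theta^{-4}\operatorname{diam}M$, this formula holds for the same groups of vortices after one vortex has been displaced by one step. This gives (i) and (iii). A step changes the cost of any matching by at most $2$, which gives (ii). ∎

Take $v$ to be $-x_1$ times a cutoff vanishing for $|x|\ge2\ell$. Since $c_m\le\mathbb P(n)$, Eq. (4) yields
$$R_L\le C\beta\,\Lambda(\ell)^2\,\frac{\langle|F|\rangle}{L^2}.\tag{12}$$
This is the Bardeen–Stephen relation as an inequality. Its constant is absolute, and it holds at every temperature and fugacity. For large $\ell$ and $\theta=1/\ln\ell$, the factor $\Lambda(\ell)$ equals $e\ln\ell$.

Our next task is to estimate the probability of a given free set. Put $\delta=\theta^2$, and write $\rho_S$ for the charge distribution of a set $S$. For neutral $\rho$,
$$\|\rho\|^2=\sup_\chi\,[2(\rho,\chi)-\mathcal D(\chi)],\qquad\mathcal D(\chi)=\frac1{2\pi}\sum_{\rm bonds}(\nabla\chi)^2.\tag{13}$$
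For a molecule, let $E(M)\ge0$ be the supremum in (13) for $\rho_M$, restricted to $\chi$ that vanish farther than $\operatorname{diam}M$ from $M$. For a free set, let $E(F)=\|\rho_F\|^2$. In both cases define the weight
$$\omega(S)=\zeta^{|S|}e^{-\beta(1-\delta)E(S)/2}.$$

**Lemma 3.** *Let $S$ be a molecule or a nonempty free set, and let $l_e$ be the edge lengths of a minimal spanning tree of $S$. Put $u_*=\max l_e$ for a molecule, $u_*=\ell$ for a free set, and $\hat l_e=\min(l_e,u_*)$. There is $p=p(I)$ such that*
$$\omega(S)\le\phi(u_*)\prod_e\phi(\hat l_e),\qquad\phi(r)=y(r)\Lambda(r)^pr^{-2}.\tag{14}$$

*Proof.* Let $k=|S|$. At each scale $1\le u<u_*$, delete the tree edges longer than $u$. This leaves $1+\#\{e:l_e>u\}$ components, at mutual distances greater than $u$. Call a component *compact* if it has at most $\Lambda(u)$ vortices and all its edges are at most $u\Lambda(u)^{-6}$.

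A compact component $D$ with at least two vortices has $\operatorname{diam}D\le u\Lambda(u)^{-5}$ and $r_D\le u$. If it were neutral it would be bound. Hence every compact component is charged.

The number of components that are not compact is at most
$$k/\Lambda(u)+\#\{e:\ u\Lambda(u)^{-6}<l_e\le u\}.$$
Its integral against $du/u$ is at most $k+12\sum_e\ln\Lambda(\hat l_e)$. The corresponding integral of the number of all components is $\ln u_*+\sum_e\ln\hat l_e$.

Fewer than $2k$ different sets $D$ occur as components. Each is a compact component on an interval of scales, possibly empty, with endpoints $u_1\le u_2$. If $u_2>10u_1$, choose $x_D\in D$ and let $\chi_D$ be the sign of the charge of $D$ times
$$\ln_+\frac{u_2/10}{\max(u_1,|x-x_D|)}.$$
This function is constant on $D$ and vanishes on $S\setminus D$. The gradients of different $\chi_D$ have disjoint supports. Indeed, disjoint components are farther apart than either value of $u_2$. If $D\subsetneq D'$, then $u_2(D)\le\operatorname{diam}D'$, so $\chi_D$ is supported well inside the disc on which $\chi_{D'}$ is constant.

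We have $\mathcal D(\chi_D)\le\ln(u_2/u_1)+C$. Using $\sum\chi_D$ in (13) gives
$$E(S)\ge\ln u_*+\sum_e\ln\hat l_e-12\sum_e\ln\Lambda(\hat l_e)-Ck.$$
Since $r^\delta\le\Lambda(r)$ and $\Lambda\ge e$, Eq. (14) follows. ∎

From now until the proof of Theorem 3 we assume (6). We shall often use $\sum_{j\ge0}\Lambda(2^j)^{-i}\le C\theta^{i-1}$ for $i\ge1$. In particular,
$$\tau:=\sum_{0<|x|\le\ell}\phi(|x|)\le C\theta^{P-p-1}.\tag{15}$$
There are $k^{k-2}$ labelled trees on $k$ points. Consequently, summing $\prod_e\phi(l_e)$ over signed $k$-point sets that contain a given site and have all $l_e\le\ell$ gives at most $C^k\tau^{k-1}$.

The following inequality limits the screening by molecules. We say that $M$ is in *class* $j$ if $2^j\le s_M<2^{j+1}$, and we fix a point $x_M\in M$.

**Lemma 4.** *Let $\mathcal N$ be a compatible family of molecules. Let $\rho_0$ be a real neutral charge distribution supported farther than $\varrho_M$ from each $M\in\mathcal N$. For all real $t_M$,*
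$$\Big\|\rho_0+\sum_Mt_M\rho_M\Big\|^2\ge(1-\delta)\|\rho_0\|^2+\sum_Mt_M^2\big[(1-\delta)E(M)-1\big].\tag{16}$$

*Proof.* Write the total charge as $\rho_<+\rho_>$, where $\rho_<$ comes from the lowest class $j$ present. The discs of radius $\varrho_M/4$ about the points $x_M$ of this class are disjoint. Hence (13) gives $\|\rho_<\|^2\ge\sum t_M^2E(M)$, with the sum over the class.

The potential $G\rho_>$ is lattice harmonic in each disc. By the mean value inequality, its squared gradient near $M$ is at most $C\varrho_M^{-2}$ times its Dirichlet sum in the disc. Also, $|(\rho_M,G\rho_>)|$ is at most $s_M$ times the largest gradient near $M$. Summing over the class gives
$$\sum_M(\rho_M,G\rho_>)^2\le b_j\|\rho_>\|^2,\qquad b_j=C\Lambda(2^j)^{-4}.$$
It follows that
$$\|\rho_<+\rho_>\|^2\ge(1-b_j)\|\rho_>\|^2+\sum_Mt_M^2\,[E(M)-1].$$
Iterate over the classes, and use $\sum b_j\le C\theta^3\le\delta$. ∎

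To exploit (16) we follow Fröhlich and Spencer [7], and write the gas as a mixture of ensembles with positive sine-Gordon weights. In place of their recursive construction we use the measure of Shearer [17]. Identify each molecule with its charge conjugate, and put $q_M=4e^{\beta/2}\omega(M)$.

If $M'$ is incompatible with $M$, it has a vortex within $r_{M'}$ of a vortex of $M$. A molecule with $k$ vortices has $r_{M'}\le k^3u_*\Lambda(u_*)^4$, and $u_*^2\Lambda(u_*)^8\phi(u_*)\le1$ by (6). Thus (14) and (15) give
$$\sum_{M'\text{ incompatible with }M}q_{M'}e^{|M'|}\le|M|\sum_{k\ge2}C^k\tau^{k-1}\le|M|.$$
By the theorem of Kotecký and Preiss [18], this condition implies that the partition function of compatible families has no zero when the activities have modulus at most $q_M$. For any set $\mathcal A$ of molecules, its value $\Xi(\mathcal A)$ at activities $-q_M$ is therefore positive, by continuity from activity zero.

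For a compatible family $\mathcal N\subset\mathcal A$, let $\mathcal A_{\mathcal N}$ consist of the members of $\mathcal A$ compatible with all of $\mathcal N$, and set
$$p_{\mathcal A}(\mathcal N)=\Xi(\mathcal A_{\mathcal N})\prod_{M\in\mathcal N}q_M>0.$$
By inclusion–exclusion, $\sum_{\mathcal N\supset\mathcal M}p_{\mathcal A}(\mathcal N)=\prod_{M\in\mathcal M}q_M$ for every compatible $\mathcal M\subset\mathcal A$. For any function $H$ we thus have
$$\sum_n\zeta^{|n|}H(n)=\sum_{\mathcal N}p_{\mathcal A}(\mathcal N)\sum_{\sigma\in\{0,\pm1\}^{\mathcal N}}H(n_\sigma)\prod_{M\in\mathcal N}\Big(\frac{\zeta^{|M|}}{q_M}\Big)^{|\sigma_M|}.\tag{17}$$
Here $n_\sigma=\sum\sigma_M\rho_M$. The left sum runs over configurations that have no free vortices and whose molecules belong to $\mathcal A$.

Let $Z_{\mathcal N}(\rho_0)$ be the sum over $\sigma$ in (17) for $H(n)=e^{-\beta\|\rho_0+n\|^2/2}$, with $\rho_0$ as in Lemma 4. Apply that lemma to all real multiples $t_0\rho_0$. It shows that $\beta$ times the difference of the two sides of (16) is a nonnegative quadratic form in $(t_0,t_M)$. This form is the covariance of centered Gaussian variables $(\psi_0,\psi_M)$, and the law of the $\psi_M$ does not depend on $\rho_0$. By the choice of $q_M$,
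$$Z_{\mathcal N}(\rho_0)=e^{-\beta(1-\delta)\|\rho_0\|^2/2}\,\mathbb E\Big[e^{i\psi_0}\prod_M\big(1+\tfrac12\cos\psi_M\big)\Big]\le e^{-\beta(1-\delta)\|\rho_0\|^2/2}\,Z_{\mathcal N}(0).\tag{18}$$
Now take $\rho_0=\rho_S$ for a free set $S$, and let $\mathcal A$ consist of the molecules farther than $r_M$ from $S$. Equation (17) gives $\sum_{\mathcal N}p_{\mathcal A}(\mathcal N)Z_{\mathcal N}(0)\le Z$. Together with Lemma 1, this proves
$$\mathbb P(F=S)\le\omega(S).\tag{19}$$

*Proof of Theorem 2.* For a free set, the right side of (14) factorizes over the components at scale $\ell$, with one factor $\phi(\ell)$ for each. Jensen's inequality, (19) and (15) give
$$\langle|F|\rangle\le\ln\langle e^{|F|}\rangle\le L^2\phi(\ell)\sum_{k\ge1}C^k\tau^{k-1}\le CL^2\phi(\ell).\tag{20}$$
Insert this in (12), and use $\Lambda(\ell)^2\phi(\ell)\le\ell^{-2}$. ∎

For Theorem 1 we also need the dual form of (5),
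$$\frac1{\Sigma}=\inf_j\int\frac{|j|^2}{w}\,d^2X,\tag{21}$$
where $j$ is smooth, divergence free, zero near the origin, and has $\int j_1=1$.

The inequality "$\le$" is Cauchy–Schwarz. For the converse, remove the disc of radius $\eta$ about the origin. Let $U=X_1+v_0$ minimize $\int w|\nabla U|^2$ on the remainder, with a free boundary condition, and call the minimum $\Sigma_\eta$. The current $w\nabla U/\Sigma_\eta$, extended by zero, is divergence free and has unit flux and energy $1/\Sigma_\eta$. It can be mollified. Some dyadic annulus about the origin carries a fraction $O(1/|\ln\eta|)$ of the energy of $U$, and $w$ varies by a bounded factor on it. Interpolating $U$ to a constant across this annulus and using the Poincaré inequality gives $\Sigma\le\Sigma_\eta(1+C/|\ln\eta|)$. This proves (21).

By (5) and (21), both $\Sigma$ and $1/\Sigma$ are upper semicontinuous in $\beta$. Hence $\Sigma$ is continuous, and for a given accuracy finitely many trial functions $v_0$ and $j$ suffice on $I$. In the next two proofs the trial function is fixed, $C'$ may depend on it, and $o(1)$ refers to $\theta\to0$ and $L\to\infty$.

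*Proof of Theorem 1, upper bound.* Choose a nearly optimal $v_0$ in (5), equal to $-X_1$ for $|X|\le\eta\le1/4$. Apply Lemma 2 with $v(x)=Lv_0(x/L)$ and $\ell=\eta L$. Read each hop in the direction that transports positive charge along $+e_1$ or $+e_2$. Configurations with two free vortices then contribute to (4) at most
$$2\sum_{a,b}\omega(\delta_a-\delta_b)\sum_{i=1,2}\big[\delta_{i1}+v(a-b+e_i)-v(a-b)\big]^2.$$
The bracket vanishes for $|a-b|\le\ell-1$. By (2), this expression is at most
$$(1+o(1))\,L^{\beta\delta}\cdot2e^{-\beta\gamma_0}\zeta^2L^{4-\beta}\int w|e_1+\nabla v_0|^2.\tag{22}$$

It remains to bound the free sets with $k\ge4$ vortices. Such a set is neutral, so it cannot be a single compact component at scale $\ell$. Hence either some tree edge is longer than $\ell\Lambda(\ell)^{-6}$, or $k>\Lambda(\ell)\ge\ln\ell$. In both cases the sum of $\phi(\hat l_e)$ over the longest edge is at most $L^2\phi(\ell)\Lambda(\ell)^{3\beta}e^{\beta k}$. The position of one vortex and the factor $\phi(u_*)$ together give $L^2\phi(\ell)$. Each remaining edge gives at most $\tau+L^2\phi(\ell)\le C'\theta^{P-p-1}$.

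By Lemma 2(ii), the total contribution of these sets is at most
$$C'\zeta^2L^{4-\beta}\Lambda(L)^{2p+3\beta+2}\sum_{k\ge4}C^k\big(C'\theta^{P-p-1}\big)^{k-2}\le C'\theta\,L^{P\theta}\zeta^2L^{4-\beta},$$
provided $P$ was chosen large enough. With (22), this proves the upper bound in (7). ∎

*Proof of Theorem 1, lower bound.* We add a pair to a configuration without free vortices, and carry one member around the torus while avoiding all molecules. Choose a nearly optimal $j$ in (21), vanishing for $|X|\le\eta$, and put $\ell=\eta L/4$. Write $j=(\partial_2\Psi,-\partial_1\Psi)$ on the covering plane.

Use (17) with $\mathcal A$ the set of all molecules and $H=e^{-\beta\|n\|^2/2}/Z$. This defines positive weights $\nu(\mathcal N,\sigma)$. Their sum over $n_\sigma=n$ is $\mathbb P(n)$ when $n$ has no free vortices. By (20), their total mass is $1-o(1)$.

Fix $\mathcal N$. Let $U_M$ be the disc of radius $10\varrho_M$ about $x_M$, and let $N(x)$ count the discs containing $x$. If $U_M$ meets another disc $U_{M'}$ and $s_M\le s_{M'}$, compatibility gives
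$$r_M\le20\varrho_{M'},\qquad\text{so}\qquad\varrho_M\le20\theta^2\varrho_{M'}.\tag{23}$$
Within one class, the discs of radius $r_M/8$ about the points $x_M$ are disjoint. The smaller discs $U_M$ that meet a given $U_{M'}$ thus have total area at most $C\sum_j\Lambda(2^j)^{-4}\le C\theta^3$ times that of $U_{M'}$. The same bound holds for all discs relative to the whole torus. Expanding $(1+3)^{N(x)}$ over subsets of discs, and ordering each subset by size, gives
$$\sum_x\big(4^{N(x)}-1\big)\le C\theta^3L^2.\tag{24}$$

Let $\Phi_M$ be the radial map that collapses the disc of radius $4\varrho_M$ to $x_M$, is the identity outside radius $8\varrho_M$, and is linear in the radius in between. Its Lipschitz constant is $2$. Let $\Phi$ be the composition of these maps, the smallest applied first.

By (23), the radii of the successive maps that act on a point grow geometrically. Consider a point on which $\Phi_M$ acts, or which starts within $3\varrho_M$ of $x_M$. The earlier maps have displaced it by at most $C\theta^2\varrho_M$. Consequently:

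- $\Phi$ is constant within $3\varrho_M$ of $x_M$;
- $\Phi$ moves no point by more than $C\theta^2\ell$;
- within unit distance of a site $x$, the map $\Phi$ has Lipschitz constant at most $2^{N(x)}$, and it is the identity if $N(x)=0$.

For each site $b$ with $N(b)=0$, use $\Psi((\Phi(x)-b)/L)$ as a stream function on the dual lattice. This defines a divergence-free lattice flow $j_{\mathcal N,b}$ with unit flux in direction $1$. It vanishes on bonds with an endpoint within $\varrho_M$ of some $M\in\mathcal N$, or within $\eta L/2$ of $b$. On a bond at $a$ it is at most $C'2^{N(a)}/L$. If $N(a)=0$, it equals the corresponding component of $L^{-1}[j((a-b)/L)+o(1)]$. By (24),
$$\sum_{\rm bonds}\frac{j_{\mathcal N,b}^2}{w((a-b)/L)}\le(1+o(1))\int\frac{|j|^2}w.\tag{25}$$

Give the move $n+\delta_a-\delta_b\to n+\delta_{a'}-\delta_b$ the flow
$$J=\sum_{\mathcal N,\sigma:\ n_\sigma=n,\ N(b)=0}\nu(\mathcal N,\sigma)\,j_{\mathcal N,b}(a,a').$$
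The exchange argument of Lemma 2, with $h=0$, shows that $(a,b)$ is the only link longer than $\ell$ in an optimal matching of $n+\delta_a-\delta_b$. A move carrying flow therefore determines $n$, $a$, $a'$ and $b$. The flow $J$ is divergence free, and its total current is $\sum J_md_m=(1-o(1))L^3$.

Put $\rho=\delta_a-\delta_b$. The reciprocal conductance of the move is the larger of the two values, for $a$ and for $a'$, of
$$\mathbb P(n)^{-1}\zeta^{-2}e^{\beta\|\rho\|^2/2}\,Y_a,\qquad Y_a=e^{\beta(n,G\rho)}.$$
Apply (18) with $\rho_0=-\rho/\theta$. For the normalized average over $\sigma$ at fixed $\mathcal N$, it gives $\langle Y_a^{1/\theta}\rangle\le e^{\beta\|\rho\|^2/2}$. Hence
$$\langle\max(Y_a,Y_{a'})\rangle\le\langle Y_a^{1/\theta}+Y_{a'}^{1/\theta}\rangle^\theta\le(1+o(1))L^{\beta\theta}.$$
Cauchy–Schwarz gives $J^2\le\mathbb P(n)\sum\nu\,j_{\mathcal N,b}^2$. With (2) and (25), we obtain
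$$\sum_m\frac{J_m^2}{c_m}\le(1+o(1))\,L^{\beta\theta}\,\zeta^{-2}e^{\beta\gamma_0}L^{2+\beta}\int\frac{|j|^2}w.$$
Finally, add the reversed charge conjugate flow, in which the negative vortex travels. It uses different moves and has the same current and energy. Equations (4) and (21) now give the lower bound in (7). ∎

The last theorem does not use the dilute condition, and so it applies on the transition line for arbitrarily large $L$. Its proof uses the planar duality of random conductors, as applied to logarithmic potentials by Biskup, Ding and Goswami [19].

*Proof of Theorem 3.* Put $V=Gn$ and $t=(\ln L)^{2/3}$. The sine-Gordon representation [7] has the positive weight $\prod_x(1+2\zeta\cos\varphi_x)$. It shows that $k$ given sites are all occupied with probability at most $[2\zeta/(1-2\zeta)]^k$. It also gives $\langle e^{\beta(\rho,V)}\rangle\le e^{\beta\|\rho\|^2/2}$ for real neutral $\rho$, and hence
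$$\mathbb P\big(|(\rho,V)|>u\big)\le2e^{-\beta u^2/(2\|\rho\|^2)}.\tag{26}$$
Union bounds show that, for small $\zeta_0$, the following two statements hold with probability tending to one:

(a) every cluster of occupied sites, with diagonal neighbors counted as connected, has at most $\ln L$ sites;

(b) $|V(x)-V(x')|\le t$ whenever $|x-x'|\le(\ln L)^2$.

Let $\mathcal E_i(V)$ be the least value of $\sum_{\rm bonds}j^2e^{\beta V}$ over divergence-free lattice flows with unit flux in direction $i$. Here $V$ is evaluated at the lower or left end of each bond. By Thomson's principle, $1/\mathcal E_1(V)$ is the least value of $\sum e^{-\beta V}(\nabla U)^2$ over potentials that increase by one around direction $1$ and are periodic in direction $2$. Shifted to the dual lattice, the optimal $U$ is a stream function with unit flux in direction $2$. Under (b), therefore,
$$\mathcal E_1(V)\,\mathcal E_2(-V)\le e^{\beta t}.$$
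The two factors have the same law, by charge conjugation and reflection. So $\mathcal E_1(V)\le e^{\beta t}$ with probability at least $\frac12-o(1)$.

Choose $\lambda$ with $2/\sqrt\beta<\lambda<1$. Call a site $b$ *typical* for $n$ if it is empty, $|V(b)|\le t$, and
$$|V(x)-V(b)|\le\lambda\ln|x-b|+2t\qquad\text{for all }x\ne b.\tag{27}$$
To estimate the probability of (27), take dyadic $r$. Let $\bar\delta$ be the uniform distribution on the ball of radius $r$ about $b$, and $\bar V$ the average of $V$ over this ball. For every $x$ in the ball, $\|\delta_x-\bar\delta\|^2\le\ln r+O(1)$. By (26) and $\beta\lambda^2>4$, the probability that $|V(x)-\bar V|>\lambda\ln(r/2)+t$ for some such $x$ is $O(e^{-\beta\lambda t/2})$. The probabilities of $|V(b)-\bar V|>t$ and of $|V(b)|>t$ are $O(e^{-(\ln L)^{1/3}})$. There are $O(\ln L)$ scales.

Thus, for each $b$ and large $L$, there is probability at least $1/4$ that (a) and (b) hold, $\mathcal E_1(V)\le e^{\beta t}$, and $b$ is typical.

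For each such $(n,b)$, take the optimal flow. Count $b$ as occupied, and make the stream function constant on the plaquettes touching each occupied cluster. Different clusters touch different plaquettes. The new flow avoids all occupied sites. By (a) and (b), its energy is larger by at most a factor $(\ln L)^Ce^{\beta t}$.

Let the added vortex $a$ in $n+\delta_a-\delta_b$ follow this flow, with weight $\mathbb P(n)$, and sum over $(n,b)$. The total current is at least $L^3/4$. Each move used has conductance at least $\mathbb P(n)L^{-\beta}e^{-\beta V(a)-Kt}$, where $K=K(\beta,\zeta)$ may increase from line to line.

If $(n,b)$ and $(\tilde n,\tilde b)$ use the same move, then $\tilde n-n=\delta_{\tilde b}-\delta_b$. Applying (27) to both configurations gives
$$2\ln|b-\tilde b|-O(1)\le(\delta_{\tilde b}-\delta_b,\tilde V-V)\le2\lambda\ln|b-\tilde b|+4t.$$
Since $\lambda<1$, each move is used by at most $e^{Kt}$ pairs $(n,b)$. By Cauchy–Schwarz, the energy of the summed flow is at most $L^{2+\beta}e^{Kt}$. Equation (4) completes the proof. ∎

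We close with a comparison with earlier work and with the limits of these results. In the range of Eq. (8), the resistance has the form $L^{-z}y(L)^2$ proposed in Ref. [5], with $z=2$ and a known prefactor. Equation (12) explains why the vortex mobility acquires no anomalous power of $L$: exchanges with bound vortices can increase the transport per free vortex by at most $C(\ln L)^2$.

The logarithmic corrections discussed in Refs. [2,5] set in at $\ln L\sim1/\zeta$. This lies beyond the range of Eq. (8), so we do not decide between the two proposed forms. At fixed fugacity, exactly at $T_c$ and with $L\to\infty$, we have proved only $z\le\beta_c-2$. Above the transition and for $L\gg\xi$, we have proved only the upper bound (10). The constants have not been optimized, and we make no claim that the theorems cover the chemical potentials simulated in Ref. [2].

In summary, the scaling law $L^2R=A$ at the KT transition follows from the microscopic vortex dynamics of the dilute Coulomb gas, for sizes up to a stretched exponential in the inverse fugacity. The constant $A$ is given by the conductance of a single pair on the torus. In the thermodynamic limit, the dynamical exponent is $1/T-2$ up to an error that vanishes with the fugacity, for all $1/T\in I$ with $1/T\ge4+\zeta^c$.

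---

[1] V. L. Berezinskii, Sov. Phys. JETP **34**, 610 (1972); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973); J. M. Kosterlitz, J. Phys. C **7**, 1046 (1974).

[2] M. Wallin and H. Weber, "Resistance scaling at the Kosterlitz–Thouless transition," arXiv:cond-mat/9410095.

[3] V. Ambegaokar, B. I. Halperin, D. R. Nelson, and E. D. Siggia, Phys. Rev. B **21**, 1806 (1980).

[4] P. Minnhagen, O. Westman, A. Jonsson, and P. Olsson, Phys. Rev. Lett. **74**, 3672 (1995).

[5] A. Andersson and J. Lidmar, Phys. Rev. B **87**, 224506 (2013), arXiv:1203.5317.

[6] S. W. Pierson, M. Friesen, S. M. Ammirata, J. C. Hunnicutt, and L. A. Gorham, Phys. Rev. B **60**, 1309 (1999).

[7] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[8] D. H. U. Marchetti and A. Klein, J. Stat. Phys. **64**, 135 (1991).

[9] P. Falco, Commun. Math. Phys. **312**, 559 (2012), arXiv:1104.1974. This work treats the lattice gas without the restriction $|n_x|\le1$. Our proofs do not use the location of $T_c$.

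[10] J. Boursier and S. Serfaty, arXiv:2509.09449.

[11] OpenAI, "BKT universality for height and planar spin fields," preprint (2026), github.com/openai/math.

[12] J. Bardeen and M. J. Stephen, Phys. Rev. **140**, A1197 (1965).

[13] J.-R. Lee and S. Teitel, Phys. Rev. B **50**, 3149 (1994).

[14] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991).

[15] P. Minnhagen, Rev. Mod. Phys. **59**, 1001 (1987).

[16] W. Gangbo and R. J. McCann, Acta Math. **177**, 113 (1996).

[17] J. B. Shearer, Combinatorica **5**, 241 (1985); A. D. Scott and A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005).

[18] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[19] M. Biskup, J. Ding, and S. Goswami, arXiv:1611.03901; see also A. M. Dykhne, Sov. Phys. JETP **32**, 63 (1971).
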